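\documentclass[journal,a4paper,final,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

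\title{A Short Proof of the Distortion Formula for Parallelized MIMO FBMC
under Strong Channel Frequency Selectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the asymptotic distortion formula
of Mestre and Gregoratti, which describes MIMO filterbank multicarrier (FBMC)
links with parallel stages at both ends. Precoder and channel are shown to act
by shifting the two prototype pulses, so that a single Taylor expansion covers
the whole link. Its coefficients are those of an explicit matrix function of
two frequency variables, and the formula is read off this function by means of
Parseval's identity. The argument needs less smoothness than the original one,
allows unbounded constellations and gives a sharper error term. It also shows
that the published statement needs a correction at the first symbol index of
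its range, and provides that correction.
\end{abstract}

\section{Introduction}

Filterbank multicarrier modulation with offset QAM (FBMC/OQAM)
\cite{Saltzberg67,Siohan02} is attractive because it combines well localized
subcarriers with transmission free of a cyclic prefix. Its weak point is
equalization. If the channel varies appreciably within one subband, a single
tap per subcarrier leaves intersymbol and intercarrier interference, and in a
MIMO link every stream adds to it.

One remedy is to use several taps per subcarrier \cite{Ihalainen11}. Another,
due to Mestre, Majoral and Pfletschinger \cite{MMP13}, is to run several
receive filterbanks in parallel, built from successive derivatives of the
prototype pulse. Mestre and Gregoratti \cite{MG16} extended this structure to
MIMO links with $K_T$ transmit and $K_R$ receive stages. Their main result
\cite[Theorem 1]{MG16} gives the distortion power with $2M$ subcarriers up to
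$o(M^{-2K})$, where $K=\min(K_T,K_R)$, and does not assume perfect
reconstruction (PR) pulses. Related formulas are known for single-tap uplink
receivers \cite{GM16}, for single-tap MIMO transceivers with symmetric PR
pulses \cite{RMHL17}, and for parallel receivers in doubly selective channels
\cite{RMPHL17}. For general $K_T$ and $K_R$, we know of no proof other than
the original one.

That proof treats one end of the link at a time. It derives one-sided
expansions with entrywise error bounds, by splitting the impulse response at a
power of $M$ and optimizing the exponent. It then extends them to products of
responses, inverts a triangular Toeplitz system to carry the precoder across
the filterbank, and collects terms through several changes of indexes and
binomial identities. For two of its lemmas it refers to the arguments of
\cite{MMP13}.

The proof presented here is simpler for three reasons. First, both ends of the
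link are handled by one exact identity, so that no product rule and no system
of equations is needed. Second, errors are measured in mean square, which is
all that the theorem asks for. The Parseval computation that produces the
distortion formula then also bounds the remainder, uniformly over all delays,
and the impulse response need not be split. Finally, the binomial coefficients
in the formula come from integrating a monomial in Taylor's remainder. No
result from the FBMC literature is used.

Several ingredients are not new. Trading a delay for a shift of a pulse, and
then expanding the shifted pulse, is the method of \cite{MMP13}, which
\cite{MG16} applies to each end separately. The covariance formula in our
Lemma~\ref{lem:cov} is that of \cite[Lemma 2]{MG16}, which goes back to
\cite[Appendix B]{MMP13}; we derive it in a few lines. Writing an operator as
a superposition of shifts and computing with its symbol is standard in
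time-frequency analysis \cite[Ch.~14]{Grochenig01}. What we add is the
simultaneous shift of both pulses and the resulting two-variable description
of the link.

One caveat concerns the statement itself. In \cite{MG16} the formula is
asserted for symbol indexes $\kappa\leq\ell\leq N-\kappa$, where $\kappa$ is
the overlapping factor and $N$ the frame length. We prove it unchanged for
$\kappa<\ell\leq N-\kappa$. At $\ell=\kappa$ it is false in general, because
it counts interference from half a symbol that precedes the frame. We give a
counterexample and prove the correct formula for that index.

Section~\ref{sec:model} fixes the signal model and
Section~\ref{sec:approach} explains the idea of the proof.
Section~\ref{sec:performance} states and discusses the theorem, and
Section~\ref{sec:conclusions} draws conclusions. The two appendices contain
the complete proof.

\section{Signal model}\label{sec:model}

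The link carries $N_S$ streams from $N_T$ to $N_R$ antennas. The precoder
$\bA(\omega)$, the channel $\bH(\omega)$ and the linear receiver
$\bB(\omega)$ have sizes $N_T\times N_S$, $N_R\times N_T$ and
$N_R\times N_S$. Stream $n$ consists of the multicarrier symbols
$\mathbf{s}_n(\ell)\in\mathbb{C}^{2M}$, $\ell=1,\ldots,N$. Noise is left out,
since only the distortion is of interest. For $K_T,K_R\geq1$ we write
\[
K=\min(K_T,K_R),\qquad R=K_T+K_R,\qquad \eps=\frac{1}{2M},
\]
and the subcarrier frequencies are $\omega_k=2\pi(k-1)\eps$,
$k=1,\ldots,2M$. Analog time is measured in multicarrier symbol periods. We
make three assumptions.

\textbf{(As1)} The prototype pulses $p,q$ are real $\mathcal{C}^{R+1}$
functions on $\mathbb{R}$ that vanish outside $(-\kappa/2,\kappa/2)$, where
$\kappa$ is a positive integer.

\textbf{(As2)} The matrices $\bA,\bH,\bB$ are $2\pi$-periodic
$\mathcal{C}^{R+3}$ functions, and $\bB^H\bH\bA=\bI_{N_S}$ at every frequency.

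\textbf{(As3)} The real and imaginary parts of all the symbols are
uncorrelated, with mean zero and variance $P_s/2$.

These follow from the hypotheses of \cite{MG16}. Assumption (As1) is the one
made there, with the pulses extended by zero. In place of (As2) and (As3),
\cite{MG16} requires class $\mathcal{C}^{R'+1}$ with $R'>(2R+1)(R+1)$, and
bounded, independent and identically distributed symbols.

The samples of a pulse $f$ and the Fourier coefficients of a periodic matrix
function $\bF$ are defined, for $t,u\in\mathbb{Z}$, by
\[
f[t]=f\bigl(\eps(t-M\kappa-\tfrac12)\bigr),\qquad
\bF(\omega)=\sum_{u}\bF[u]\ee^{-\jj\omega u}.
\]
Each complex symbol occupies two time slots. We collect the real and imaginary
parts of $\{\mathbf{s}_n(\ell)\}_k$, $n=1,\ldots,N_S$, in the real vectors
$\bd_{k,2\ell}$ and $\bd_{k,2\ell+1}$, and put $\bd_{k,i}=\mathbf{0}$ unless
$2\leq i\leq2N+1$. Let $\theta_i=1$ for even $i$ and $\theta_i=\jj$ for odd
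$i$, and let
\[
\chi_k[t]=\ee^{\jj\omega_k(t+(M-1)/2)}.
\]
A modulator with pulse $f$ and per-subcarrier precoder $\bA$ emits
\begin{equation}\label{eq:mod}
\mathbf{x}[t]=\sum_{k',i'}\theta_{i'}\bA(\omega_{k'})\bd_{k',i'}\,
f[t-i'M]\,\chi_{k'}[t-i'M].
\end{equation}
After the channel, a demodulator with pulse $g$ delivers at subcarrier $k$ and
slot $i$ the vector
\begin{multline}\label{eq:demod}
\cZ^{\bH,\bA}(f,g)=\frac{\theta_i^*}{M}\sum_{t,v}\bH[v]\,\mathbf{x}[t+iM-v]\\
\times g[2M\kappa+1-t]\,\chi_k^*[t].
\end{multline}
The pair $(k,i)$ is fixed and omitted from the notation. We write $\cY(f,g)$
for this vector when $\bH=\bA=\bI_{N_S}$. A subscript $n$ selects the $n$th
entry.\footnote{Equations \eqref{eq:mod}--\eqref{eq:demod} are the time-domain
form of the polyphase model in \cite{MG16} and \cite[(3)]{GM16}, with phase
factors $\ee^{-\jj\pi(M+1)(k-1)/(2M)}$; see \eqref{eq:YW} below. Slots $2\ell$
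and $2\ell+1$ are column $\ell+\kappa-1$ of $\cY^{\mathrm{odd}}$ and column
$\ell+\kappa$ of $\cY^{\mathrm{even}}$ there. The factor $\theta_i^*$ only
turns the imaginary part taken in odd slots into a real part.}

The parallelized transceiver of \cite{MG16} produces
\begin{equation}\label{eq:Z}
\cZ=\sum_{\substack{0\leq a<K_T\\0\leq b<K_R}}\!\!
\frac{(-\jj\eps)^{a+b}}{a!\,b!}\,\bB^{(b)H}(\omega_k)\,
\cZ^{\bH,\bA^{(a)}}\!(p^{(a)},q^{(b)}),
\end{equation}
where superscripts in parentheses denote derivatives. The estimate of
$\bd_{k,i}$ is $\re\cZ$. The estimates in slots $2\ell$ and $2\ell+1$ are the
real and imaginary parts of the complex estimates
$\{\hat{\mathbf{s}}_n(\ell)\}_k$.

\section{Proposed approach}\label{sec:approach}

We begin with an informal picture. Follow a frequency $\omega$ from transmit
subcarrier $k'$ to receive subcarrier $k$, and let $x=\omega-\omega_{k'}$ and
$y=\omega-\omega_k$ be its two offsets. The transmit stages apply a Taylor
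polynomial of $\bA$ centered at $\omega_{k'}=\omega_k+y-x$. The receive stages
apply one of $\bB^H$ centered at $\omega_k$. The overall gain is therefore
\begin{multline}\label{eq:G}
\bG(x,y)=\Biggl(\sum_{b<K_R}\frac{y^b}{b!}\bB^{(b)H}(\omega_k)\Biggr)
\bH(\omega_k+y)\\
\times\Biggl(\sum_{a<K_T}\frac{x^a}{a!}\bA^{(a)}(\omega_k+y-x)\Biggr),
\end{multline}
in which $k'$ no longer appears. Moreover, a factor $x$ acts approximately as
$-\jj\eps$ times a derivative of $p$, and a factor $y$ acts in the same way on
$q$.

This suggests the following definition. If a function $\bF$ has an expansion
\[
\bF(x,y)=\sum_{a+b\leq R}\bF_{a,b}\,x^ay^b+O\bigl((|x|+|y|)^{R+1}\bigr)
\]
at the origin, we set
\begin{equation}\label{eq:T}
\cT[\bF]=\sum_{a+b\leq R}(-\jj\eps)^{a+b}\,\bF_{a,b}\,\cY(p^{(a)},q^{(b)}).
\end{equation}
Proposition~\ref{prop:symbol} in Appendix~\ref{app:theorem} makes the picture
rigorous: $\cZ$ equals $\cT[\bG]$ up to an error of order $\eps^{R+1}$. The
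distortion then follows by multiplying out \eqref{eq:G} and computing a
variance.

\section{Performance analysis under FBMC/OQAM}\label{sec:performance}

We first recall from \cite{MG16} the quantities that enter the result. The
$2M\times(2\kappa-1)$ matrices $\cR$ and $\cS$ are row-wise convolutions of
the polyphase components of two pulses. Their entries are
\begin{align}
\{\cR(f,g)\}_{t,c}&=\sum_{\tau\equiv t}f[\tau]\,g[2Mc+1-\tau],\label{eq:R}\\
\{\cS(f,g)\}_{t,c}&=\sum_{\tau\equiv t}f[\tau\pm M]\,g[2Mc+1-\tau].
\label{eq:S}
\end{align}
Congruences are modulo $2M$, and the sign in \eqref{eq:S} is $+$ for $t\leq M$
and $-$ for $t>M$. Let $\mathbf{J}_M$ be the anti-identity matrix,
$\bV=\bI_2\otimes\mathbf{J}_M$ and $\mathbf{U}^{\pm}=\bI_{2M}\pm\bV$. For two
pairs of matrices $X=(\cR,\cS)$ and $X'=(\cR',\cS')$ put
\begin{equation}\label{eq:form}
\langle X,X'\rangle_{\pm}=\frac{P_s}{2M}
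\tr\bigl[\cR\cR'^T\mathbf{U}^{\pm}+\cS\cS'^T\mathbf{U}^{\mp}\bigr].
\end{equation}
We apply this to
\begin{align*}
X_{a,b}&=\bigl(\cR(p^{(a)},q^{(b)}),\,\cS(p^{(a)},q^{(b)})\bigr),\\
X_*&=\bigl(\cR(p,q)-\tfrac12\mathcal{I},\,\cS(p,q)\bigr),
\end{align*}
where column $\kappa$ of $\mathcal{I}$ is all ones and its other columns are
zero. The pulse-specific quantities are
\begin{gather*}
\delta=\langle X_*,X_*\rangle_+,\qquad
\mu_{(a,b)}=\langle X_*,X_{a,b}\rangle_+,\\
\eta^{\pm}_{(a,b,a',b')}=\langle X_{a,b},X_{a',b'}\rangle_{\pm},\qquad
\tilde\mu_{(r,m)}=\sum_{a=K_T}^{r}\sigma_{r,a}\,\mu_{(a,m-a)},\\
\sigma_{r,a}=(-1)^{a+K_T}\binom{r}{a}\binom{a-1}{K_T-1},
\end{gather*}
together with the matrices
\[
\Psi_K^{\pm}=\begin{bmatrix}
\eta^{\pm}_{(K,0,K,0)}\ind{K_T=K}&\eta^{\pm}_{(K,0,0,K)}\ind{K_T=K_R}\\[2pt]
\eta^{\pm}_{(K,0,0,K)}\ind{K_T=K_R}&\eta^{\pm}_{(0,K,0,K)}\ind{K_R=K}
\end{bmatrix}.
\]
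Here $\mathbb{I}$ is the indicator function, and our superscripts $+$ and $-$
are written $(+,-)$ and $(-,+)$ in \cite{MG16}. The channel-specific
quantities, all evaluated at $\omega_k$, are
\begin{align*}
\alpha^{(m,r)}_{n,n_S}&=\frac{\sqrt2(-\jj)^m}{m!}\binom{m}{r}
\bigl\{(\bB^H\bH)^{(m-r)}\bA^{(r)}\bigr\}_{n,n_S},\\
\beta^{(m,r)}_{n,n_S}&=\frac{\sqrt2(-\jj)^m}{m!}\binom{m}{r}
\bigl\{\bB^{(r)H}(\bH\bA)^{(m-r)}\bigr\}_{n,n_S},\\
\gamma_{n,n_S}&=\frac{\sqrt2(-\jj)^{K_T+K_R}}{K_T!\,K_R!}
\bigl\{\bB^{(K_R)H}\bH\bA^{(K_T)}\bigr\}_{n,n_S},
\end{align*}
and $\xi_{n,n_S}=[\alpha^{(K,K)}_{n,n_S},\beta^{(K,K)}_{n,n_S}]^T$.

\begin{theorem}\label{th:main}
Assume (As1)--(As3) and let $\kappa<\ell\leq N-\kappa$. As $M\to\infty$,
\[
\EE\bigl|\{\hat{\mathbf{s}}_n(\ell)-\mathbf{s}_n(\ell)\}_k\bigr|^2
=P_e(k,n)+O(M^{-2K-1})
\]
uniformly in $k$, $\ell$ and $N$, where $P_e=P_{e,1}+P_{e,2}$ with
\begin{align*}
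P_{e,1}(k,n)={}&2\delta
-\sum_{m=K_R}^{2K}\frac{2\sqrt2}{(2M)^m}\sum_{r=K_R}^{m}
\mu_{(0,m)}\re\beta^{(m,r)}_{n,n}\\
&-\sum_{m=K_T}^{2K}\frac{2\sqrt2}{(2M)^m}\sum_{r=K_T}^{m}
\tilde\mu_{(r,m)}\re\alpha^{(m,r)}_{n,n}\\
&+\frac{2\sqrt2}{(2M)^{2K}}\,\mu_{(K,K)}\re(\gamma_{n,n})\,\ind{K_T=K_R},\\
P_{e,2}(k,n)={}&\frac{1}{(2M)^{2K}}\sum_{n_S=1}^{N_S}
\Bigl((\re\xi_{n,n_S})^T\Psi_K^{+}\re\xi_{n,n_S}\\
&\qquad\qquad\qquad+(\im\xi_{n,n_S})^T\Psi_K^{-}\im\xi_{n,n_S}\Bigr).
\end{align*}
For $\ell=\kappa\leq N-\kappa$ the same holds with $(P_e+P_e^{\circ})/2$ in
place of $P_e$. Here $P_e^{\circ}$ is computed like $P_e$, after setting to
zero the upper half of the last column of every matrix $\cS$.
\end{theorem}

\begin{IEEEproof}
The proof is given in Appendix~\ref{app:theorem}.
\end{IEEEproof}

The quantity $P_e(k,n)$ is exactly that of \cite[Theorem 1]{MG16}, where it
is also compared with simulations. The error term improves on the
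$o(M^{-2K})$ obtained there. The smoothness required of $\bA,\bH,\bB$ now
grows linearly with the number of stages, instead of quadratically. With one
stage at each end, it drops from $\mathcal{C}^{17}$ to $\mathcal{C}^{5}$.

\subsection{The first symbol of the range}

The real part of symbol $\ell=\kappa$ lies in slot $2\kappa$, whose receive
window overlaps slot $1$. The expression $P_e$ counts the interference from
that slot, although the frame only starts in slot $2$. If slot $1$ also
carries symbols satisfying (As3), our proof gives $P_e$ at $\ell=\kappa$ as
well.

Otherwise the correction cannot be dropped. Take one antenna at each end and
$\bA=\bH=\bB=1$, so that $P_e=2\delta$. By \eqref{eq:S}, the deleted half
column $\bw\in\mathbb{R}^M$ has entries $\psi(\eps(t-\frac12))$, where
$\psi(s)=p(\frac{\kappa-1}{2}+s)\,q(\frac{\kappa}{2}-s)$. Hence
\begin{align*}
P_e-\tfrac12(P_e+P_e^{\circ})
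&=\frac{P_s}{2M}\,\bw^T(\bI_M-\mathbf{J}_M)\bw\\
&\longrightarrow\frac{P_s}{2}\int_0^{1/2}
\bigl(\psi(s)-\psi(\tfrac12-s)\bigr)^2ds.
\end{align*}
Choose $p$ smooth and positive on $(-\kappa/2,\kappa/2)$, and $q(s)=s\,p(s)$.
Then
\[
\psi(s)-\psi(\tfrac12-s)=(\tfrac12-2s)\,p(\tfrac{\kappa-1}{2}+s)\,
p(\tfrac{\kappa}{2}-s),
\]
so the limit is positive. For these pulses the uncorrected formula is off by a
quantity of order one.

\section{Conclusions}\label{sec:conclusions}

The parallelized MIMO FBMC/OQAM link has been described by a single matrix
function of two frequency offsets. With this description, the distortion
formula of Mestre and Gregoratti follows from Taylor's theorem and Parseval's
identity, for any number of stages and for pulses that need not be PR. The
same argument weakens the hypotheses, sharpens the error term and corrects the
formula at the first index of its published range.

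\appendices

\section{Proof of Theorem~\ref{th:main}}\label{app:theorem}

For a random vector $Y$ let $\|Y\|_2=(\EE\|Y\|^2)^{1/2}$. The symbol
$O(\cdot)$, when applied to random quantities, refers to this norm. Implied
constants never depend on $M$, $N$, $k$ or $i$. The main step is the following
expansion, whose proof is postponed.

\begin{proposition}\label{prop:symbol}
Under (As1)--(As3), $\cZ=\cT[\bG]+O(\eps^{R+1})$.
\end{proposition}

\begin{IEEEproof}
This is shown in Appendix~\ref{app:prop}, using only the bound
\eqref{eq:bound} below.
\end{IEEEproof}

\subsection{Second order moments}

The carriers are $2M$-periodic and satisfy
$\chi_{k'}[t-hM]=(-1)^{(k'-1)h}\chi_{k'}[t]$. Inserting \eqref{eq:mod} into
\eqref{eq:demod} with $i'=i+h$ therefore gives $\cY(f,g)=\cY[W(f,g)]$. Here,
for any family $W=(\bw_h)_{h\in\mathbb{Z}}$ of vectors in $\mathbb{R}^{2M}$,
we define
\begin{gather}
\cY[W]=\frac{\theta_i^*}{M}\sum_{h,k'}(-1)^{(k'-1)h}\,\theta_{i+h}\,
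\widehat{\bw}_h(k')\,\bd_{k',i+h},\label{eq:YW}\\
\widehat{\bw}(k')=\sum_{t=1}^{2M}w[t]\,\chi_{k'}[t]\,\chi_k^*[t],\nonumber
\end{gather}
and $W(f,g)$ is the family with entries
\begin{equation}\label{eq:W}
w_h[t]=\sum_{\tau\equiv t}f[\tau-hM]\,g[2M\kappa+1-\tau].
\end{equation}
The transmitted symbol has the same form: $\bd_{k,i}=\cY[W_0]$, where $W_0$
has $w_0[t]=\frac12$ for all $t$ and $\bw_h=\mathbf{0}$ for $h\neq0$. Finally,
let
\begin{equation}\label{eq:formW}
\langle W,W'\rangle_{\pm}=\frac{P_s}{2M}\sum_{h}
\bw_h^T\bigl(\bI_{2M}\pm(-1)^h\bV\bigr)\bw_h',
\end{equation}
where $h$ runs over the occupied slots, $2\leq i+h\leq2N+1$.

\begin{lemma}\label{lem:cov}
For all $z,z'\in\mathbb{C}$,
\begin{multline}\label{eq:cov}
\EE\bigl[\re(z\cY_n[W])\re(z'\cY_{n'}[W'])\bigr]\\
=\ind{n=n'}\bigl(\re z\re z'\langle W,W'\rangle_+
+\im z\im z'\langle W,W'\rangle_-\bigr).
\end{multline}
Moreover, if each of $f$ and $g$ vanishes outside some open interval of length
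$\kappa$, then
\begin{equation}\label{eq:bound}
\|\cY_n(f,g)\|_2^2\leq8P_s\kappa^3\,\|f\|_\infty^2\|g\|_\infty^2.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Different streams are uncorrelated, so let $n=n'$ and put $Y=\cY_n[W]$,
$Y'=\cY_n[W']$. Parseval's identity reads
$\sum_{k'}\widehat{\bw}(k')\widehat{\bw}'(k')^*=2M\bw^T\bw'$. We also have
$\chi_{k'}^*[t]=\chi_{k'}[M+1-t]$, and $\bV$ is the permutation
$t\mapsto M+1-t$ modulo $2M$, so that
$\widehat{\bw}^{\,*}=\widehat{\bV\bw}$. Since
$(\theta_i^*\theta_{i+h})^2=(-1)^h$, (As3) gives
\begin{align*}
\EE[YY'^*]&=\frac{P_s}{M}\sum_h\bw_h^T\bw_h',\\
\EE[YY']&=\frac{P_s}{M}\sum_h(-1)^h\bw_h^T\bV\bw_h',
\end{align*}
with $h$ as in \eqref{eq:formW}. Both numbers are real, and \eqref{eq:cov}
follows from
\[
2\re(zY)\re(z'Y')=\re(zz'^*YY'^*+zz'YY').
\]
For \eqref{eq:bound}, note that the two factors in \eqref{eq:W} overlap for at
most $4\kappa$ values of $h$, and that
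$|w_h[t]|\leq\kappa\|f\|_\infty\|g\|_\infty$. Insert these bounds into the
expression for $\EE[YY^*]$.
\end{IEEEproof}

Now let $f,g$ be derivatives of $p,q$, so that $\bw_h=\mathbf{0}$ for
$|h|\geq2\kappa$. Shifting $\tau$ in \eqref{eq:W} and comparing with
\eqref{eq:R}--\eqref{eq:S} shows that column $c$ of $\cR(f,g)$ is
$\bw_{2(\kappa-c)}$. Likewise, column $c$ of $\cS(f,g)$ consists of the upper
half of $\bw_{2(\kappa-c)-1}$ and the lower half of $\bw_{2(\kappa-c)+1}$.
These columns account for all the nonzero entries of $W(f,g)$. In the same
way, $W_0$ corresponds to the pair $(\frac12\mathcal{I},\mathbf{0})$. As $\bV$
does not mix the two halves, \eqref{eq:formW} coincides with \eqref{eq:form}
whenever all the slots $i+h$ with $|h|<2\kappa$ are occupied.

That is the case for $2\kappa+1\leq i\leq2(N-\kappa)+1$. For $i=2\kappa$ only
the term $h=1-2\kappa$ is missing, which amounts to deleting the upper half of
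the last column of $\cS$.

\subsection{Expanding the function $\bG$}

Put $\omega=\omega_k+y$, and write the first and last factors of \eqref{eq:G}
as $\bB^H(\omega)-\Delta_B$ and $\bA(\omega)-\Delta_A$. By (As2),
\begin{multline}\label{eq:split}
\bG=\bI_{N_S}-\Delta_B\,(\bH\bA)(\omega)-(\bB^H\bH)(\omega)\,\Delta_A\\
+\Delta_B\,\bH(\omega)\,\Delta_A.
\end{multline}
Below, $\simeq$ denotes equality up to $O((|x|+|y|)^{2K+1})$, and functions
shown without an argument are evaluated at $\omega_k$. Taylor's formula, in
the second line with integral remainder, gives
\begin{align*}
\Delta_B&\simeq\sum_{K_R\leq r\leq2K}\frac{\bB^{(r)H}}{r!}\,y^r,\\
\Delta_A&=\int_0^x\frac{s^{K_T-1}}{(K_T-1)!}\,\bA^{(K_T)}(\omega_k+y-s)\,ds\\
&\simeq\sum_{K_T\leq a\leq r\leq2K}
\frac{(-1)^{a-K_T}\bA^{(r)}\,x^ay^{r-a}}{a\,(K_T-1)!\,(a-K_T)!\,(r-a)!}\\
&=\sum_{K_T\leq a\leq r\leq2K}\frac{\bA^{(r)}}{r!}\,\sigma_{r,a}\,x^ay^{r-a}.
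\end{align*}
In the third line we expanded $\bA^{(K_T)}$ in the monomials
$(-s)^{a-K_T}y^{r-a}$ and integrated $s^{a-1}$.

Next, expand $(\bH\bA)(\omega)$ and $(\bB^H\bH)(\omega)$ in powers of $y$, and
let $m$ be the total degree. The last term of \eqref{eq:split} starts at
degree $K_T+K_R$, which exceeds $2K$ unless $K_T=K_R$. Thus
\begin{align*}
\bG\simeq\bI_{N_S}
&-\sum_{K_R\leq r\leq m\leq2K}
\frac{\bB^{(r)H}(\bH\bA)^{(m-r)}}{r!\,(m-r)!}\,y^m\\
&-\!\!\!\sum_{K_T\leq a\leq r\leq m\leq2K}\!\!\!
\frac{(\bB^H\bH)^{(m-r)}\bA^{(r)}}{r!\,(m-r)!}\,\sigma_{r,a}\,x^ay^{m-a}\\
&+\frac{\bB^{(K)H}\bH\bA^{(K)}}{K!\,K!}\,x^Ky^K\,\ind{K_T=K_R}.
\end{align*}

\subsection{Computing the distortion}

Abbreviate $\cY_n^{a,b}=\cY_n(p^{(a)},q^{(b)})$, which is $O(1)$ by
\eqref{eq:bound}. The monomials of degree above $2K$ therefore contribute
$O(\eps^{2K+1})$ to $\cT[\bG]$. Since $R\geq2K$,
Proposition~\ref{prop:symbol} and the last display yield
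\[
\cZ_n-\{\bd_{k,i}\}_n=D+\cE/\sqrt2+O(\eps^{2K+1}),
\]
where $D=\cY_n[W(p,q)-W_0]$ and
\begin{align*}
\cE=\sum_{n_S=1}^{N_S}\Bigl(
&-\sum_{K_R\leq r\leq m\leq2K}\eps^m\beta^{(m,r)}_{n,n_S}\,\cY^{0,m}_{n_S}\\
&-\sum_{K_T\leq a\leq r\leq m\leq2K}\eps^m\alpha^{(m,r)}_{n,n_S}\,
\sigma_{r,a}\,\cY^{a,m-a}_{n_S}\\
&+\eps^{2K}\gamma_{n,n_S}\,\cY^{K,K}_{n_S}\,\ind{K_T=K_R}\Bigr).
\end{align*}
We have $D=O(1)$ and $\cE=\cE_K+O(\eps^{K+1})$, with leading term
\begin{multline*}
\cE_K=-\eps^K\sum_{n_S=1}^{N_S}
\Bigl(\alpha^{(K,K)}_{n,n_S}\cY^{K,0}_{n_S}\ind{K_T=K}\\
+\beta^{(K,K)}_{n,n_S}\cY^{0,K}_{n_S}\ind{K_R=K}\Bigr)
\end{multline*}
of order $\eps^K$. Squaring and using the Cauchy--Schwarz inequality,
\begin{multline*}
2\,\EE\bigl(\re\cZ_n-\{\bd_{k,i}\}_n\bigr)^2
=2\,\EE(\re D)^2+2\sqrt2\,\EE[\re D\re\cE]\\
+\EE(\re\cE_K)^2+O(\eps^{2K+1}).
\end{multline*}

Let $2\kappa+1\leq i\leq2(N-\kappa)+1$ and apply \eqref{eq:cov} to the three
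expectations on the right. The first term is $2\delta$. In the second, only
$n_S=n$ survives, and
$\EE[\re D\re(z\cY_n^{a,b})]=\mu_{(a,b)}\re z$, so the first two terms add up
to $P_{e,1}$. The third term is $P_{e,2}$. Hence the mean squared error in
such a slot is $P_e/2+O(\eps^{2K+1})$. For $i=2\kappa$ the same computation
gives $P_e^{\circ}/2+O(\eps^{2K+1})$. Adding the errors in slots $2\ell$ and
$2\ell+1$ proves the theorem.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:symbol}}\label{app:prop}

For real $\lambda$, let $f_\lambda=f(\cdot-\eps\lambda)$ be the pulse $f$
delayed by $\lambda$ samples.

\subsection{An exact identity}

Insert $\bA(\omega_{k'})=\sum_u\bA[u]\ee^{-\jj\omega_{k'}u}$ into
\eqref{eq:mod}. Because
\[
\ee^{-\jj\omega_{k'}u}f[t]\,\chi_{k'}[t]=f_{-u}[t-u]\,\chi_{k'}[t-u],
\]
the $u$th term is $\bA[u]$ times the unprecoded signal built from the pulse
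$f_{-u}$, delayed by $u$ samples. The channel tap $\bH[v]$ raises the delay to
$u+v$. The substitution $t\mapsto t+u+v$ in \eqref{eq:demod} removes this
delay, replaces $g$ by $g_{u+v}$ and produces the factor
$\ee^{-\jj\omega_k(u+v)}$. Consequently
\begin{equation}\label{eq:exact}
\cZ^{\bH,\bA}(f,g)=\sum_{u,v}\ee^{-\jj\omega_k(u+v)}\bH[v]\bA[u]\,
\cY(f_{-u},g_{u+v}).
\end{equation}
This holds for any $\bH$ and $\bA$ with absolutely summable Fourier
coefficients, and in particular with $\bA^{(a)}$ in place of $\bA$ for
$a<K_T$.

\subsection{Expanding one term}

Fix $a<K_T$ and $b<K_R$, and put $\rho=R+1-a-b$. For real $\lambda,\nu$
consider $\varphi(s)=\cY(p^{(a)}_{s\lambda},q^{(b)}_{s\nu})$, $0\leq s\leq1$.
This is a finite sum, bilinear in the two pulses. By (As1) and the Leibniz
rule, for $r\leq\rho$,
\[
\varphi^{(r)}(s)=(-\eps)^r\sum_{l=0}^{r}\binom{r}{l}\lambda^l\nu^{r-l}\,
\cY\bigl(p^{(a+l)}_{s\lambda},q^{(b+r-l)}_{s\nu}\bigr).
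\]
For $r<\rho$, comparison with \eqref{eq:T} shows that
\[
(-\jj\eps)^{a+b}\varphi^{(r)}(0)
=\cT\bigl[x^ay^b(-\jj)^r(\lambda x+\nu y)^r\bigr].
\]
For $r=\rho$, the bound \eqref{eq:bound}, which does not depend on the
position of the pulses, gives
$\|\varphi^{(\rho)}(s)\|_2\leq C\eps^\rho(|\lambda|+|\nu|)^\rho$ with $C$
independent of $s$, $\lambda$ and $\nu$. Taylor's formula for $\varphi(1)$
with integral remainder, together with Minkowski's inequality, now yields
\begin{multline}\label{eq:oneterm}
(-\jj\eps)^{a+b}\,\cY(p^{(a)}_\lambda,q^{(b)}_\nu)
=\cT\bigl[x^ay^b\ee^{-\jj(\lambda x+\nu y)}\bigr]\\
+O\bigl(\eps^{R+1}(|\lambda|+|\nu|)^\rho\bigr).
\end{multline}

\subsection{Summing the terms}

By (As2) and integration by parts, $\bA[u]$ and $\bH[u]$ are $O(|u|^{-R-3})$.
Since $\bA^{(a)}[u]=(-\jj u)^a\bA[u]$ and $a+\rho\leq R+1$,
\begin{equation}\label{eq:moments}
\sum_{u,v}\|\bH[v]\|\,\|\bA^{(a)}[u]\|\,(1+|u|+|v|)^\rho<\infty.
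\end{equation}
Apply \eqref{eq:exact} to $\bA^{(a)}$, $p^{(a)}$, $q^{(b)}$, and insert
\eqref{eq:oneterm} with $\lambda=-u$ and $\nu=u+v$. By \eqref{eq:moments}, the
remainders add up to $O(\eps^{R+1})$. The main terms involve the series
\begin{multline*}
\sum_{u,v}\bH[v]\,\ee^{-\jj v(\omega_k+y)}\,
\bA^{(a)}[u]\,\ee^{-\jj u(\omega_k+y-x)}\\
=\bH(\omega_k+y)\,\bA^{(a)}(\omega_k+y-x).
\end{multline*}
Again by \eqref{eq:moments}, this series may be differentiated $\rho$ times
term by term, so that $\cT$ commutes with the summation. We obtain
\begin{multline*}
(-\jj\eps)^{a+b}\,\cZ^{\bH,\bA^{(a)}}(p^{(a)},q^{(b)})\\
=\cT\bigl[x^ay^b\,\bH(\omega_k+y)\,\bA^{(a)}(\omega_k+y-x)\bigr]
+O(\eps^{R+1}).
\end{multline*}
Multiply on the left by $\bB^{(b)H}(\omega_k)/(a!\,b!)$ and sum over $a$ and
$b$. By \eqref{eq:Z} and \eqref{eq:G}, the result is
$\cZ=\cT[\bG]+O(\eps^{R+1})$.\hfill$\blacksquare$

\end{document}
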